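# Oscillatory instability and the exact stability boundary of the competitive Sherrington–Kirkpatrick game

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study adaptive learning in the Sherrington–Kirkpatrick (SK) game with random bias, for uncorrelated or anticorrelated payoffs. Chan and Galla derived a stability boundary for this game from dynamic mean field theory, assuming that slow perturbations are the first to grow. We determine the boundary rigorously and without this assumption. If the mean-square response of the players is below one at every frequency, a large game has exactly one stable fixed point. If it exceeds one at some frequency, all fixed points are unstable and learning almost never converges. The zero-frequency criterion is exact for weakly competitive games, but it is false in general. For strong bias it fails at every payoff correlation $-1<\Gamma\le-1/2$. For any non-zero bias, it underestimates the memory loss needed for stability by a factor that diverges in the zero-sum limit.

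## I. Introduction

Players who adapt to past payoffs need not reach an equilibrium. Ensembles of random games make it possible to ask how often they fail, and which properties of the game are responsible. Galla and Farmer [1] did this for two players with many actions. Garnier-Brun, Benzaquen and Bouchaud [2] introduced the SK game, in which many players have two actions each.

Chan and Galla [3] added a random bias to the SK game and computed a stability boundary in terms of the memory loss $\lambda$, the payoff correlation $\Gamma$ and the bias strength $\Delta$. Their method, due to Opper and Diederich [4], is to linearise the effective single-player process about a fixed point. This gives one condition for each frequency, and they assume that zero frequency is the most restrictive. Without bias the assumption can be checked against the elliptic law. With bias it cannot, because the Jacobian then involves a fixed point that itself depends on the payoffs.

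Rigorous convergence results exist for zero-sum network games [5] and for games close to them [6]. They rest on monotonicity, which in the present ensemble requires $2\lambda>\sqrt{2(1+\Gamma)}$, well above the transition.

The learning equations also describe a random neural network [7] with static input. For independent couplings and no input, Touboul [8] found the exponential growth rate of the expected number of fixed points. Correlated couplings have been studied with statistical physics methods [9]. A phase without stable fixed points is known for isotropic random vector fields [10]. Spectra of correlated matrices with additive diagonal disorder were computed in [11], and complex leading eigenvalues occur in sparse antagonistic networks [12]. None of these works determines the stability of the biased game.

In this paper we find the exact threshold for the existence of a stable fixed point, for all $-1<\Gamma\le0$ and $\Delta>0$. We then show that it differs from the boundary of [3]. In part of the region classified there as stable, an oscillatory instability leaves the game with no stable fixed point.

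Section II defines the model. Section III states the stability criterion, and Sec. IV compares it with the zero-frequency prediction. We conclude in Sec. V. The proofs are in the appendices.

## II. Model formulation

### A. Learning dynamics

Let $m_i\in(-1,1)$ be the difference between the probabilities with which player $i=1,\dots,N$ uses the two actions. The learning dynamics of [3] is

$$\dot m_i=(1-m_i^2)\Big(\sum_jA_{ij}m_j+h_i-\lambda\ln\frac{1+m_i}{1-m_i}\Big).\tag{1}$$

Here $A_{ii}=0$, and the pairs $(A_{ij},A_{ji})$, $i<j$, are independent centred Gaussian vectors with variances $1/(N-1)$ and correlation $\Gamma$. The biases $h_i$ are independent $\mathcal N(0,\Delta^2)$ variables, independent of $A$. The payoff scale is set to one, which costs no generality.

Throughout, $-1<\Gamma\le0$ and $\lambda,\Delta>0$. We write

$$\kappa=2\lambda,\qquad\gamma=-\Gamma,\qquad\epsilon=1+\Gamma,\qquad m=\tanh y,\qquad d=1-m^2 .$$

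Equation (1) then becomes

$$\dot y=-\kappa y+Am+h.\tag{2}$$

### B. Fixed points

The Jacobian at a fixed point is $J=AD-\kappa$, with $D=\mathrm{diag}(d_i)$. We call the fixed point *unstable* if $J$ has an eigenvalue with positive real part, and *weakly stable* otherwise. The empirical distribution of the entries of a vector $y$ is denoted by $\mu_y$.

## III. Stability criterion

### A. Fixed-point analysis

Let $\varphi_\tau$ be the centred Gaussian density of variance $\tau^2$. For $a\ge0$,

$$\rho_{\tau,a}(y)=(\kappa+ad)\,\varphi_\tau(\kappa y+am)\tag{3}$$

is a probability density. The fixed-point law of [3] is $\mu_*=\rho_{\tau,b}$, where

$$\tau^2=\Delta^2+q,\quad q=\langle m^2\rangle,\quad b=\gamma\chi,\quad\chi=\langle u\rangle,\quad u=\frac d{\kappa+bd}.\tag{4}$$

Angle brackets denote averages over $\mu_*$. These equations have exactly one solution (Appendix A).

### B. Response at finite frequency

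For $\mathrm{Re}\,z>0$, let $g(z)$ be the unique solution with positive real part of

$$g=\langle U\rangle,\qquad U=\frac d{z+\gamma gd}.\tag{5}$$

The function $U$ at $z=\kappa+i\omega$ is the response of one player at frequency $\omega$. Define

$$S(z)=\langle|U|^2\rangle,\qquad T(z)=\langle|U|^2/d\rangle,\qquad S^*=\sup_{\omega\in\mathbb R}S(\kappa+i\omega).\tag{6}$$

Since $g(\kappa)=\chi$, the stability condition of [3] is $S(\kappa)<1$. The quantity $S(\kappa+i\omega)$ is implicit in their linear stability analysis, before the limit $\omega\to0$ is taken.

### C. Exact threshold

**Theorem 1.** *Suppose $S^*\ne1$. There is $c>0$ such that, for large $N$, the following holds with probability at least $1-e^{-cN}$.*

*(a) If $S^*<1$, exactly one fixed point is weakly stable, and all eigenvalues of its Jacobian have real part at most $-c$.*

*(b) If $S^*>1$, every fixed point is unstable, and the initial conditions from which learning converges form a set of Lebesgue measure zero.*

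*In case (a), the empirical distribution of the stable fixed point converges in probability to $\mu_*$.*

No assumption is made on the form of the fixed points. A counting argument first shows that every weakly stable fixed point has a distribution close to $\mu_*$. We then analyse the Jacobian conditioned on such a point being fixed. Conditioning creates two collective modes, which we show are never the first to become unstable. Existence and uniqueness follow by deforming the game into an almost zero-sum game.

## IV. Stability diagram

**Theorem 2.**

*(a) Weak competition. Let $-1/8\le\Gamma\le0$. For all $\lambda,\Delta>0$, we have $S^*=S(\kappa)$ whenever $S(\kappa)\le1$. The criterion of [3] is therefore exact.*

*(b) Strong bias. Let $-1<\Gamma\le-1/2$. For every sufficiently large $\Delta$ there is an open interval of $\lambda$ on which $S(\kappa)<1<S^*$.*

*(c) Nearly zero-sum games. For each $\Delta>0$ there are $c_\Delta,C_\Delta>0$ such that, for all sufficiently small $\epsilon=1+\Gamma$,*

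$$S(\kappa)<1\ \text{ if }\ \lambda>\frac{C_\Delta\,\epsilon}{\ln(1/\epsilon)},\qquad S^*>1\ \text{ if }\ \lambda<c_\Delta\epsilon,\qquad S^*<1\ \text{ if }\ \lambda>\frac\epsilon2 .$$

Parts (b) and (c) give regions where [3] predicts convergence to a unique fixed point, but where by Theorem 1 learning almost never converges. In part (c) the true threshold is of order $1+\Gamma$. The zero-frequency threshold is smaller by a factor of at least order $\ln[1/(1+\Gamma)]$.

The mechanism can be read from Eq. (A2) below. For $\Gamma<0$, the condition $S(\kappa+i\omega)<1$ is equivalent to $\kappa T>\epsilon\,\mathrm{Re}\,g$. The bias produces players who are nearly committed to one action, with $\kappa\ll d\ll1$. Each contributes of order $1/d$ to $T$ at zero frequency, but only of order $d$ at frequencies of order one. These players damp slow perturbations efficiently and have little effect on oscillations.

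## V. Conclusions and discussion

We have determined when a large competitive SK game with random bias has a stable fixed point. The answer confirms the mean-field boundary of [3] for weak competition and corrects it for strong competition, where stability is lost at non-zero frequency. The unlearnable region is therefore larger than predicted.

Several questions remain open. We have not treated $\Gamma>0$, the grand-canonical game of [3], or the borderline case $S^*=1$. Theorem 1(a) does not show that the stable fixed point attracts all trajectories, and Theorem 1(b) does not identify the attractor. Since the zero-frequency assumption is common in mean-field studies of random games, it should also be re-examined in other models with heterogeneous fixed points.

## Appendix A: Mean-field quantities

### 1. Uniqueness of the fixed-point law

We adapt the Latała–Guerra monotonicity argument for the SK spin glass [13]. The average of $d/(\kappa+ad)$ under $\rho_{\tau,a}$ equals $\int_{-1}^1\varphi_\tau(\kappa y+am)\,\mathrm dm$, which decreases in $a$. It also decreases strictly in $\tau$, because $d/(\kappa+ad)$ is a decreasing function of $|\kappa y+am|$. For each $\tau$, the equations for $b$ and $\chi$ therefore have a unique solution, and $\chi(\tau)$ is continuous and strictly decreasing.

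If $\tau'>\tau$ and $b'\le b$, both factors of $\rho_{\tau',b'}/\rho_{\tau,b}$ are non-decreasing in $|y|$. Hence $q$ is non-decreasing in $\tau$. So is $\langle my\rangle/q$, which is the $m^2$-weighted mean of $y/m$. Gaussian integration by parts gives

$$\tau^2\chi=\kappa\langle my\rangle+bq.\tag{A1}$$

Thus $\tau^2/q=\gamma+\kappa\langle my\rangle/(\chi q)$ increases strictly with $\tau$. The remaining equation is $\tau^2/q=1+\Delta^2/q$, and its right-hand side is non-increasing. There is at most one solution, and one exists in $[\Delta,\sqrt{1+\Delta^2}]$ by continuity. By uniqueness it depends continuously on the parameters.

We will use the average $[\psi]=\langle u\psi\rangle/\chi$. Under it $m$ has density $\varphi_\tau(\kappa y+bm)/\chi$, which decreases in $|m|$. In particular $[d]\ge2/3$. With $t_0=b/\kappa$ and $s=1/(1+t_0d)$ we have $bu=1-s$, so that

$$\gamma S(\kappa)=1-[s].$$

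### 2. The response function

This subsection applies to any law $\mu$ of $y$ in place of $\mu_*$. Write $z=x+i\omega$ with $x>0$, and $g=g_1-ig_2$.

Equation (5) has a solution in $\{\mathrm{Re}\,g\ge0,\ |g|\le1/x\}$ by Brouwer's theorem. Using $U=|U|^2(\bar z/d+\gamma\bar g)$, any solution with $g_1\ge0$ satisfies

$$g_1(1-\gamma S)=xT,\qquad g_2(1+\gamma S)=\omega T.\tag{A2}$$

Hence $\gamma S<1$. Two solutions obey $g-\tilde g=-\gamma(g-\tilde g)\langle U\tilde U\rangle$, so they coincide. It follows that $g$ is continuous in $\mu$ and in the parameters, and it is analytic in $z$ by the implicit function theorem. On the real axis, $g'=-T/(1+\gamma S)<0$.

Since $\mathrm{Re}\,g>0$ and $|g|\le1/x$, the Herglotz theorem gives $g(z)=\int\varrho(\mathrm d\nu)/(z+i\nu)$ with a finite symmetric measure $\varrho$. So $xg(x)$ is non-decreasing. Averaging over $\pm\nu$ and using convexity also gives

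$$g_1(x+i\omega)\ge g(x)\,\frac{x^2}{x^2+\omega^2}.\tag{A3}$$

On the half-plane $\mathrm{Re}\,z\ge\kappa$, the function $S$ is subharmonic and vanishes at infinity, so $S\le S^*$ there. Finally, $T\ge S$ and $g_1\le\sqrt S$ turn (A2) into $x\sqrt S\le1-\gamma S$. Therefore

$$\kappa>\epsilon\quad\Longrightarrow\quad S^*<1.\tag{A4}$$

### 3. Necessary conditions for stability

**Lemma 1.** *If $S^*\le1$, then $\kappa\ge\epsilon\,g(x)S(x)/T(x)$ for all real $x\ge\kappa$. If also $\gamma>0$, then $\kappa\ge\epsilon\chi/3$.*

*Proof.* For $\gamma=0$ the claim follows from $\langle d^2\rangle\le\kappa^2$. For $\gamma>0$, let $H(z)=(z+2\gamma\kappa/\epsilon)\,g(z)$. This function is bounded on $\mathrm{Re}\,z\ge\kappa$ and real on the real axis. For $\omega\ge0$, (A2) gives

$$\mathrm{Im}\,H(\kappa+i\omega)=\kappa\omega T\left(\frac1{1-\gamma S}-\frac{1+\gamma}{(1-\gamma)(1+\gamma S)}\right)\le0 .$$

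By the maximum principle, $\mathrm{Im}\,H\le0$ on the quadrant $x\ge\kappa$, $\omega\ge0$. Hence $H'(x)\le0$. By (A2),

$$(1+\gamma S)H'(x)=2\gamma\,(gS-\kappa T/\epsilon),$$

which proves the first claim. The second follows from

$$\frac{\kappa\chi(1+\gamma)}\epsilon=H(\kappa)\ge H(\infty)=\langle d\rangle=\chi(\kappa+b[d])\ge\chi\Big(\kappa+\frac23\gamma\chi\Big).\qquad\square$$

## Appendix B: Proof of Theorem 2

### 1. Weak competition

Suppose $S(\kappa)\le1$ and $\gamma\le1/8$. Then

$$\frac23\,\frac{t_0}{1+t_0}\le[1-s]\le\frac18 ,$$

so $t_0\le3/13$ and $t_0(4+t_0)<1$.

Take $z=\kappa(1+i\theta)$ with $\theta>0$, and put $p=t_0d$ and $r=\gamma g_1d/\kappa$. We claim that $|z+\gamma gd|\ge\kappa(1+p)$, which says $|U|\le u$ and proves (a). The claim is clear if $r\ge p$.

If $r<p$, then (A3) gives $r>0$ and $\theta^2\ge(p-r)/r$, while (A2) gives $0\le g_2\le\theta g_1$. Therefore

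$$\frac{|z+\gamma gd|^2}{\kappa^2}-(1+p)^2\ge(1+r)^2+\theta^2(1-r)^2-(1+p)^2\ge(p-r)\Big(\frac1r-4-p\Big)\ge0 .$$

### 2. Nearly zero-sum games

Let $\gamma\ge1/2$ and $\kappa\le1$. The identity $\chi=\int\varphi_\tau(\kappa y+\gamma\chi m)\,\mathrm dm$ bounds $\chi$ above and below by positive constants depending only on $\Delta$. The second and third claims of (c) then follow from Lemma 1 and (A4).

For $0\le y\le\frac12\ln(1/\kappa)$ we have $d\ge\kappa$ and $\kappa y\le1$. Since $\mathrm dm=d\,\mathrm dy$,

$$[s]\ge c\int_0^{\frac12\ln(1/\kappa)}\frac{d}{1+t_0d}\,\mathrm dy\ge c'\kappa\ln(1/\kappa),$$

with $c,c'$ depending only on $\Delta$. Now $S(\kappa)<1$ is equivalent to $[s]>\epsilon$. So it holds for $\epsilon/(c'\ln(1/\epsilon))<\kappa\le\epsilon$, and (A4) covers $\kappa>\epsilon$. This proves (c).

### 3. Strong bias

As $\kappa\to0$ we have $t_0\to\infty$, so $[s]\to0$ and $S(\kappa)\to1/\gamma>1$. By (A4) there is a largest $\kappa_0\in(0,\epsilon]$ at which $S(\kappa)=1$, and $S(\kappa)<1$ for larger $\kappa$. It suffices to show that $S(\kappa_0+i\omega)$ has positive curvature at $\omega=0$. By continuity, $S^*>1$ then persists slightly above $\kappa_0$.

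Work at $\kappa_0$, where $[s]=\epsilon$. Primes denote derivatives in $z$ at $z=\kappa_0$. Put $v=(1/U)'=1/d+\gamma g'$. Then

$$U'=-u^2v,\qquad U''=2u^3v^2-\gamma g''u^2,\qquad g''=\frac{2\langle u^3v^2\rangle}{1+\gamma}.$$

The coefficient of $\omega^2$ in $S(\kappa_0+i\omega)$ is

$$\langle U'^2-uU''\rangle=\frac{2\gamma}{1+\gamma}\langle u^3\rangle\langle u^3v^2\rangle-\langle u^4v^2\rangle .$$

From $T=\chi\epsilon/\kappa_0$ we obtain $uv=(2s-\epsilon)/\big(\kappa_0(1+\gamma)\big)$. The coefficient is therefore a positive multiple of

$$\Psi=2[(1-s)^2]\,[(2s-\epsilon)^2]-(2-\epsilon)\,[(1-s)(2s-\epsilon)^2].$$

As $\Delta\to\infty$, the law of $m$ under $[\cdot]$ tends to the uniform law in total variation. The constraint $[s]=\epsilon$ then forces $t_0$ to a finite positive limit $t$. In this limit, let $I_k=[s^k]$. Integrating the derivative of $ms^k$ over $[0,1]$ gives

$$2k(1+t)I_{k+1}=1+(2k-1)I_k .$$

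As $I_1=\epsilon$, this yields $4I_3=2I_2(1+3I_2)/(1+\epsilon)$. Substitution gives

$$(1+\epsilon)\Psi=(20+2\epsilon)I_2^2-2BI_2+\epsilon^3(11-\epsilon)(1+\epsilon),\qquad B=\epsilon^3+11\epsilon^2+11\epsilon-2 .$$

For $\epsilon\le1/7$ we have $B<0$, so $\Psi>0$. For $1/7\le\epsilon\le1/2$, the discriminant of this quadratic in $I_2$ is $-4P(\epsilon)$, where

$$P=-3\epsilon^6-22\epsilon^5+79\epsilon^4-18\epsilon^3-77\epsilon^2+44\epsilon-4 .$$

We have $P''\le948\epsilon^2-440\epsilon^3-108\epsilon-154$. The right-hand side is convex on $[0,1/2]$ and negative at both ends, so $P$ is concave there. Since $P(1/7)>0.69$ and $P(1/2)=45/64$, the discriminant is negative and again $\Psi>0$. This proves (b). $\square$

## Appendix C: Collective modes

Put $\xi=(\kappa y+bm)/\tau$ and $F=m/\tau$. Under $\mu_*$, $\xi$ is a standard Gaussian, $\langle\xi F\rangle=\chi$, and $Q=\langle F^2\rangle<1$. The following equation will describe possible isolated eigenvalues of the Jacobian.

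**Lemma 2.** *Let $S^*<1$ and $\mathrm{Re}\,z\ge\kappa$. The only function $w(y)$ satisfying*

$$w=U\,(\alpha\xi-\gamma\beta F+\gamma g\alpha F),\qquad\alpha=\langle Fw\rangle,\qquad\beta=\langle\xi w\rangle\tag{C1}$$

*is $w=0$.*

*Proof.* Suppose $w\ne0$. Set

$$E_1=\langle|w|^2/d\rangle>0,\qquad E_0=\langle|w|^2\rangle-|\alpha|^2\ge0,\qquad\zeta=\alpha\bar\beta .$$

Multiplying (C1) by $\bar w/U$ and averaging gives

$$xE_1+\gamma g_1E_0=\epsilon\,\mathrm{Re}\,\zeta,\qquad\omega E_1-\gamma g_2E_0=(1+\gamma)\,\mathrm{Im}\,\zeta.\tag{C2}$$

*Step 1: comparison inequalities.* Let $\delta_1(t)$ and $\delta_2(t)$ be the means of $d$ under $\mu_*$ reweighted by $(1-d)/(1+td)$ and by $d/(1+td)^2$, respectively. With $t_x=\gamma g(x)/x\le t_0$, Lemma 1 reads

$$\kappa\ge\epsilon\,g(x)\,\delta_2(t_x)\qquad(x\ge\kappa).\tag{C3}$$

We also have

$$\delta_1(t)<\delta_2(2t)\quad(t\ge0),\qquad\delta_1(0)\le\delta_2(t)\quad(0\le t\le8).\tag{C4}$$

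Indeed, the respective ratios of weights are

$$(1-d)\Big(4t+\frac1{d(1+td)}\Big)\qquad\text{and}\qquad\frac{(1-d)(1+td)^2}d .$$

The first decreases strictly in $d$. The second decreases when $td(1-2d)\le1$, which holds for $t\le8$.

Next let $\{\cdot\}$ be the average weighted by $F^2\propto1-d$. Let $V=d/(1+td)$ with $0\le t\le t_0$. The ratio $\ell=\xi/F=b+\kappa y/m$ increases with $|y|$. Both $V$ and

$$\ell V=\kappa\Big(1-\frac{1-yd/m}{1+t_0d}\Big)\frac{1+t_0d}{1+td}$$

decrease with $|y|$, because $yd/m=2y/\sinh2y$ does. Applying Chebyshev's correlation inequality twice gives $\{\ell^2V\}\le\{\ell\}^2\{V\}$. Since $\{\ell\}=\chi/Q$, the Cauchy–Schwarz inequality yields

$$|\alpha||\beta|\le\chi\{V\}\langle|w|^2/V\rangle,\qquad|\alpha|^2\le\{V\}\langle|w|^2/V\rangle.\tag{C5}$$

*Step 2: $|\omega|\le x$.* Take $t=t_x/2$. By (A3), $\gamma g_1\ge xt$. The first equation in (C2) then gives

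$$x\langle|w|^2/V\rangle\le\epsilon|\alpha||\beta|+xt|\alpha|^2 .$$

By (C5), $x\{1-tV\}\le\epsilon\chi\{V\}$, that is, $x\le\epsilon\chi\delta_1(t)$. Using (C4), (C3) and the monotonicity of $xg(x)$, we reach the contradiction

$$x<\epsilon\chi\,\delta_2(t_x)\le\frac{\kappa\chi}{g(x)}\le x .$$

*Step 3: $|\omega|\ge x$.* We first show that

$$\kappa\ge\tfrac34\,\epsilon\chi\,\delta_1(0).\tag{C6}$$

If $t_0\le8$, use (C3) at the point $\kappa$, together with (C4). Otherwise choose $x'>\kappa$ with $t_{x'}=8$. Then $\gamma g(x')^2=\langle8d/(1+8d)\rangle$, so

$$\frac{g(x')^2}{\chi^2}=\frac1b\Big[\frac{8(\kappa+bd)}{1+8d}\Big]\ge\frac89[d]\ge\frac{16}{27}>\frac9{16}.$$

Now (C3) at $x'$ and (C4) give (C6).

Next we bound $\mathrm{Im}\,\zeta$. We have $|y-m|\sqrt d\le|m|/3$, because for $y\ge0$

$$\sinh y\cosh y-3(y\cosh y-\sinh y)=\sum_{k\ge0}\frac{(4^k-6k)\,y^{2k+1}}{(2k+1)!}\ge y-\frac{y^3}3+\frac{y^5}{30}\ge0 .$$

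Write $\xi=(\kappa+b)F+\kappa(y-m)/\tau$. The first term does not contribute to $\mathrm{Im}\,\zeta$. For real vectors $e,f$ and a complex vector $w$ in a Hilbert space,

$$\big|\mathrm{Im}\,(e,w)\overline{(f,w)}\big|\le|e||f|\,|\mathrm{Re}\,w||\mathrm{Im}\,w|\le\tfrac12|e||f||w|^2 .$$

Apply this with weight $1/d$, $e=Fd$ and $f=\kappa(y-m)d/\tau$. It gives $|\mathrm{Im}\,\zeta|\le\kappa QE_1/6<\kappa E_1/6$.

Finally, eliminate $E_0$ from (C2) by means of (A2):

$$2xE_1=\epsilon(1-\gamma S)\,\mathrm{Re}\,\zeta+(1+\gamma)(1+\gamma S)\frac x\omega\,\mathrm{Im}\,\zeta .$$

Using (C5) with $t=0$, and then (C6),

$$2x<\epsilon\chi\,\delta_1(0)+\tfrac23\kappa\le2\kappa .$$

This contradicts $x\ge\kappa$. $\square$

## Appendix D: The Jacobian at a fixed point

### 1. Conditioning

Put $n=N-1$ and fix $K$. In this appendix $y=y^{(N)}$ is a deterministic sequence with $|y|\le K\sqrt N$ and $\mu_y\to\mu$ weakly. The parameters may also depend on $N$, provided they converge to admissible values. The functions $g,U,S$ and the angle brackets refer to $\mu$. Statements hold for large $N$.

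Let $\mathbb P_y$ be the law of $A$ conditioned on $Am+h=\kappa y$. Before conditioning, $Am+h$ is Gaussian with covariance $\Sigma\ge\Delta^2$. In operator norm,

$$\Sigma=\tau_y^2-\gamma\,\frac{mm^{\mathsf T}}N+O(1/N),\qquad\tau_y^2=\Delta^2+\frac{|m|^2}N.\tag{D1}$$

Let $A''=\sqrt\gamma\,W+\sqrt\epsilon\,G$. Here $W$ is antisymmetric, $G$ is independent of $W$, and their free entries are independent $\mathcal N(0,1/n)$ variables. Write "off" for removal of the diagonal. Then $A'=\mathrm{off}\,A''$ has the unconditioned law of $A$. With an independent copy $h'$ of $h$, Gaussian regression realises $\mathbb P_y$ as

$$A=A'+\frac1n\,\mathrm{off}\big(vm^{\mathsf T}-\gamma mv^{\mathsf T}\big),\qquad v=\Sigma^{-1}(\kappa y-A'm-h').\tag{D2}$$

Gaussian tail bounds show that for every $L$ there is $K_L$ such that, outside an event of probability $e^{-LN}$,

$$\|A''\|\le K_L,\qquad\|A-A''\|_{\rm F}\le K_L,\tag{D3}$$

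where $\|\cdot\|_{\rm F}$ is the Frobenius norm.

### 2. Determinants of weakly stable Jacobians

Define $\Phi_\mu(z)=\langle\ln(z+\gamma gd)\rangle-\gamma g^2/2$.

**Lemma 3.** *Fix $\delta,L>0$ and $z$ with $\mathrm{Re}\,z>\kappa$. Outside an event of $\mathbb P_y$-probability $e^{-LN}$, weak stability implies*

$$\Big|\frac1N\ln|\det(z-AD)|-\mathrm{Re}\,\Phi_\mu(z)\Big|\le\delta,\qquad\frac1N\ln|\det J|\le\Phi_\mu(\kappa)+\delta .$$

*Proof.* By Wick's theorem, $N^{-1}\mathbb E\,\mathrm{Tr}(A''D)^k$ converges to a sum over non-crossing pairings, with a factor $-\gamma$ for each pair. Decomposing at the first pair gives the recursion (5). The limits are therefore the coefficients of the expansion at infinity of $\langle(z+\gamma gd)^{-1}\rangle=\Phi_\mu'(z)$.

On matrices of bounded operator norm, each normalised moment is $O(N^{-1/2})$-Lipschitz in Frobenius norm. Gaussian concentration and (D3) show that any finite number of moments of $AD$ are arbitrarily close to their limits, outside an event of probability $e^{-LN}$.

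Now consider any sequence of matrices with bounded norms, with these limiting moments, and with eigenvalues $z_j$ in $\mathrm{Re}\,z\le\kappa$. The functions $N^{-1}\sum_j\ln(z-z_j)$ are analytic and locally bounded on $\mathrm{Re}\,z>\kappa$. They converge to $\Phi_\mu$ for large $|z|$, and hence on the whole half-plane by Vitali's theorem. Arguing by contradiction, finitely many approximate moments already ensure accuracy $\delta$ at a given $z$. This proves the first bound.

For the second, note that $|\kappa-z_j|\le|x-z_j|$ for real $x>\kappa$, and take $x$ close to $\kappa$. $\square$

### 3. Instability

**Lemma 4.** *If $S(z)>1$ for some $z$ with $\mathrm{Re}\,z>\kappa$, then $\mathbb P_y(\text{weakly stable})\le e^{-cN}$ for some $c>0$.*

*Proof.* We show that $|\det(z-AD)|$ is exponentially larger than Lemma 3 allows. Related second-moment and self-averaging estimates for independent couplings are given in [8]. Here we need correlated couplings and an exponentially small failure probability.

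*Step 1: second moment.* Let $Y=zD^{-1}-\sqrt\gamma\,W$ and $R=Y^{-1}$. The Hermitian part of $Y$ is at least $\kappa$, so $\|R\|\le1/\kappa$. The matrix $\sqrt\gamma\,WD$ has imaginary spectrum and the limiting moments found above. Hence $N^{-1}\ln|\det(YD)|\to\mathrm{Re}\,\Phi_\mu(z)$ in probability.

Let $R^{(i)}$ be the inverse of $Y$ with row and column $i$ removed, and $W_i$ the removed column of $W$. Schur's formula gives

$$R_{ii}=\frac1{z/d_i+\gamma W_i^{\mathsf T}R^{(i)}W_i},\qquad\sum_j|R_{ji}|^2=|R_{ii}|^2\big(1+\gamma|R^{(i)}W_i|^2\big).$$

The two quadratic forms concentrate around $N^{-1}\mathrm{Tr}\,R$ and $N^{-1}\mathrm{Tr}\,RR^*$. By uniqueness in (5), $N^{-1}\mathrm{Tr}\,R\to g$, and then $N^{-1}\mathrm{Tr}\,RR^*\to S/(1-\gamma S)$. Since $S>1$, there is $\delta>0$ such that $\epsilon\,\mathrm{Tr}\,RR^*/n\ge1+\delta$ with probability tending to one.

Distinct minors of $G$ are orthogonal, and a minor of size $k$ has second moment $k!/n^k$. The Cauchy–Binet formula therefore gives

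$$\mathbb E_G|\det(1-\sqrt\epsilon RG)|^2=\sum_{k=0}^Nk!\Big(\frac\epsilon n\Big)^ke_k(RR^*),$$

where $e_k$ is the $k$th elementary symmetric function of the eigenvalues. Also

$$k!\,e_k\ge\prod_{j<k}\big(\mathrm{Tr}\,RR^*-j/\kappa^2\big)$$

as long as the factors are positive. Take $k$ to be a small multiple of $N$. For some $c_0>0$ we obtain

$$\mathbb E|\det(z-A''D)|^2\ge\exp\big(2N(\mathrm{Re}\,\Phi_\mu(z)+3c_0)\big).\tag{D4}$$

*Step 2: regularisation.* For $\eta>0$ and $X=zD^{-1}-A$, let

$$f(A)=\frac1{2N}\ln\det(XX^*+\eta^2)+\frac1N\ln\det D .$$

By Mirsky's inequality for singular values, $f$ is $(2\eta\sqrt N)^{-1}$-Lipschitz in Frobenius norm. Gaussian concentration gives

$$\ln\mathbb E\,e^{2Nf(A'')}\le2N\,\mathbb Ef(A'')+C/\eta^2 .$$

Combine this with (D4), concentration of $f(A'')$, and (D3). For each fixed $\eta$, outside an event of exponentially small probability,

$$f(A)\ge\mathrm{Re}\,\Phi_\mu(z)+2c_0.\tag{D5}$$

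*Step 3: small singular values.* Under $\mathbb P_y$, the inverse covariance of the off-diagonal entries is at most $N(\epsilon^{-1}+\Delta^{-2})$. We may thus write $A=A_0+G_0$, where $G_0$ is independent of $A_0$ and has independent off-diagonal Gaussian entries of variance $c_1/N$. Condition on $A_0$. Outside an exponentially unlikely event, $\|A_0\|$ is bounded by a constant.

For a row $X_i$ and an orthogonal projector $\Pi$ of rank $j\ge1$ on $\mathbb C^N$, we claim

$$\mathbb E|\Pi X_i|^{-1/2}\le C(N/j)^{1/4}.\tag{D6}$$

Fix a small $\theta>0$. If $j-\Pi_{ii}\ge\theta j$, Anderson's inequality lets us drop the mean of $X_i$. Then $|\Pi X_i|^2$ is a weighted sum of squared standard Gaussians with total weight at least $c_1\theta j/N$, and Jensen's inequality gives (D6).

Otherwise $j=1$ and $\Pi_{ii}>1-\theta$. Since $|X_{ii}|\ge\kappa$ and the remaining part of the mean row is bounded, the mean of $\Pi X_i$ has length at least $\kappa/2$ when $\theta$ is small. A real Gaussian with such a mean has a bounded moment of order $-1/2$, whatever its variance. So (D6) holds in this case too.

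Now expand in principal minors:

$$\det\big(1+\eta^2(XX^*)^{-1}\big)=\sum_{I\subset\{1,\dots,N\}}\eta^{2|I|}\det\big((XX^*)^{-1}\big)_{II}.$$

For $|I|=k$, reveal the rows in $I$ last. The minor is then the product of their inverse squared distances from the spans of the preceding rows, and these spans have codimensions $k,\dots,1$. By (D6) and subadditivity of the fourth root,

$$\mathbb E\det\big(1+\eta^2(XX^*)^{-1}\big)^{1/4}\le\sum_k\binom Nk(C\sqrt\eta)^k\Big(\frac{N^k}{k!}\Big)^{1/4}\le e^{C'\eta^{2/5}N}.$$

For small $\eta$, Markov's inequality gives $N^{-1}\ln|\det(z-AD)|\ge f(A)-c_0$ outside an exponentially unlikely event. Together with (D5) and Lemma 3, this excludes weak stability. $\square$

### 4. Stability

We use the following result of Bandeira, Boedihardjo and van Handel [14, Sec. 2.1]. Let $Z=B_0+\sum_kg_kB_k$, with self-adjoint matrices $B_k$ of size $p$ and independent standard Gaussians $g_k$. Let $Z_{\rm free}=B_0\otimes1+\sum_kB_k\otimes s_k$, with free semicircular $s_k$. Put $\sigma^2=\|\sum_{k\ge1}B_k^2\|$, and let $v^2$ be the norm of the covariance matrix of the entries of $Z$. With probability at least $1-e^{-t^2}$, the spectrum of $Z$ lies within distance

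$$C\big(\sqrt{v\sigma}\,(\ln p)^{3/4}+vt\big)$$

of the spectrum of $Z_{\rm free}$. The constant $C$ is universal.

**Lemma 5.** *Let $\mu=\mu_*$ and $S^*<1$. There is $C_*$, depending only on $K$ and the limiting parameters, such that with $\mathbb P_y$-probability at least $1-e^{-cN}$,*

$$\|(z-AD)^{-1}\|\le C_*\quad\text{for all }\mathrm{Re}\,z\ge\kappa.\tag{D7}$$

*Proof.* Fix $z$. Regard $\xi$ and $F$ as vectors, and $U$ as a diagonal matrix, by evaluating them at the $y_i$. Errors below are in operator norm.

Equations (D1) and (A1) give $\kappa\Sigma^{-1}y=\xi/\tau+o(\sqrt N)$. By (D2), the conditional mean of $A$ is

$$\bar A=\frac{\xi F^{\mathsf T}-\gamma F\xi^{\mathsf T}}N+o(1).$$

Write $A-\bar A=\sum_kg_kA_k$. The covariance of $A-\bar A$ is that of $A'$ minus that of $n^{-1}\mathrm{off}(\tilde vm^{\mathsf T}-\gamma m\tilde v^{\mathsf T})$, where $\tilde v\sim\mathcal N(0,\Sigma^{-1})$. For bounded $M$, this gives

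$$\sum_kA_kMA_k=-\gamma\,\frac{\mathrm{Tr}\,M}N\Big(1-\frac{FF^{\mathsf T}}N\Big)+o(1).\tag{D8}$$

The identity term comes from $A'$. Of the four terms in the subtracted expectation, only $-\gamma\,\mathrm{Tr}(M\Sigma^{-1})\,mm^{\mathsf T}/n^2$ fails to vanish. For bounded $M\ge0$, comparison with $A'$ also gives

$$\Big\|\sum_kA_k^{\mathsf T}MA_k\Big\|,\ \Big\|\sum_kA_kMA_k^{\mathsf T}\Big\|\le\frac{\mathrm{Tr}\,M}N+o(1).\tag{D9}$$

Define $\Lambda$ by

$$\Lambda^{-1}=U^{-1}-\frac{\xi F^{\mathsf T}-\gamma F\xi^{\mathsf T}+\gamma gFF^{\mathsf T}}N .$$

The Woodbury formula reduces this inversion to a $2\times2$ system. Its coefficients converge to those of the system for $(\alpha,\beta)$ in (C1), because $y^2U$ is bounded. By Lemma 2 and continuity, the limiting system is invertible, locally uniformly in $z$. So $\Lambda$ is bounded and differs from $U$ by a matrix of rank at most two. In particular,

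$$N^{-1}\mathrm{Tr}\,\Lambda\to g,\qquad N^{-1}\mathrm{Tr}\,\Lambda\Lambda^*\to S(z)\le S^* .$$

Following the Fock-space approach to free operators [15], realise $s_k=l_k+l_k^*$ with $l_j^*l_k=\delta_{jk}$. Put $\mathsf L=\sum_kA_k\otimes l_k$ and $\mathsf L'=\sum_kA_k\otimes l_k^*$. Then $\mathsf L'\Lambda\mathsf L=\sum_kA_k\Lambda A_k$. By (D8), the free model of $X=zD^{-1}-A$ factorises:

$$X_{\rm free}=zD^{-1}-\bar A-\mathsf L-\mathsf L'=(1-\mathsf L'\Lambda)\,\Lambda^{-1}(1-\Lambda\mathsf L)+o(1).$$

By (D9), both $\|\Lambda\mathsf L\|^2$ and $\|\mathsf L'\Lambda\|^2$ are at most $S^*+o(1)$. Thus $X_{\rm free}$ has a bounded inverse.

Apply the quoted result to $Z=\begin{pmatrix}0&X\\X^*&0\end{pmatrix}$, for which $\sigma=O(1)$ and $v=O(N^{-1/2})$. Taking $t$ to be a small multiple of $\sqrt N$ bounds $\|X^{-1}\|$ with probability $1-e^{-cN}$. The identity $(z-AD)^{-1}=(1+AX^{-1})/z$ then gives (D7) at this $z$.

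Finally, (D7) is immediate for $|z|\ge\|A\|+1$. The least singular value of $z-AD$ is 1-Lipschitz in $z$, so a finite net covers the remaining compact region. $\square$

## Appendix E: Proof of Theorem 1

### 1. Counting weakly stable fixed points

Choose $K$ so large that, with probability $1-e^{-cN}$, we have $\|A\|\le K$ and all fixed points satisfy $|y|\le K\sqrt N$. Let $\mathcal E$ be a property of $(y,A)$. Let $\mathcal Z(\mathcal E)$ be the expected number of weakly stable fixed points with this property and these two bounds.

The area formula for $y\mapsto\kappa y-Am$, averaged over $h$ and $A$, gives the Kac–Rice identity

$$\mathcal Z(\mathcal E)=\int_{|y|\le K\sqrt N}p_y\,\mathbb E_y\big(|\det J|;\ \mathcal E,\ \text{weakly stable},\ \|A\|\le K\big)\,\mathrm dy .$$

Here $p_y$ is the density of $Am+h$ at $\kappa y$.

Let $g_y$ be the solution of (5) at $z=\kappa$ for the law $\mu_y$, and put $\vartheta(y)=(\tau_y,\gamma g_y)$. Inverting (D1) and completing a square gives

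$$\kappa^2y^{\mathsf T}\Sigma^{-1}y\ge\frac{|\kappa y+\gamma g_ym|^2}{\tau_y^2}-N\gamma g_y^2-O(1).$$

Also $\ln\det\Sigma=N\ln\tau_y^2+O(1)$. The term $\gamma g_y^2$ cancels against the one in $\Phi$, so

$$p_y\,e^{N\Phi_{\mu_y}(\kappa)}\le C\prod_i\rho_{\vartheta(y)}(y_i).$$

Laws with second moment at most $K^2$ form a compact set. Lemma 3 therefore holds uniformly in $y$, with $\mu_y$ in place of $\mu$. Its exceptional event contributes at most $e^{-N}$ for large $L$, since $|\det J|\le(\kappa+K)^N$ and $\int p_y\,\mathrm dy\le C^N$. For every $\delta>0$ and large $N$, we conclude that

$$\mathcal Z(\mathcal E)\le e^{-N}+e^{\delta N}\int_{|y|\le K\sqrt N}\mathbb P_y(\mathcal E,\ \text{weakly stable})\prod_i\rho_{\vartheta(y)}(y_i)\,\mathrm dy.\tag{E1}$$

The parameter $\vartheta(y)$ lies in a fixed compact rectangle. Rounding it to a grid of mesh $1/N$ changes the product by a bounded factor. The integral is thus bounded by a constant times a sum of $O(N^2)$ expectations. In each, the $y_i$ are independent with density $\rho_\vartheta$, and the integrand is restricted to $|\vartheta(y)-\vartheta|\le2/N$.

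Let $\mathcal O$ be a neighbourhood of $\mu_*$. Suppose $\mu_y$ is sufficiently close to $\rho_\vartheta$ and $\vartheta(y)$ is sufficiently close to $\vartheta$. Then $\vartheta$ nearly solves (4), so compactness and uniqueness force $\mu_y\in\mathcal O$. By the Dvoretzky–Kiefer–Wolfowitz inequality, $\mu_y$ is close to $\rho_\vartheta$ outside an event of exponentially small probability. Taking $\delta$ small in (E1) has two consequences.

**(i)** With probability $1-e^{-cN}$, every weakly stable fixed point has $\mu_y\in\mathcal O$.

**(ii)** Suppose that $\mathbb P_y(\mathcal E,\text{ weakly stable})$ is exponentially small along every sequence with $\mu_y\to\mu_*$. Then, with probability $1-e^{-cN}$, no weakly stable fixed point has property $\mathcal E$.

To see (ii), note that the bound on $\mathbb P_y$ must be uniform on some neighbourhood $\mathcal O$. Otherwise a diagonal sequence would violate the hypothesis. Now use (E1) inside $\mathcal O$ and (i) outside it. Since the parameters were allowed to vary along sequences, both statements are locally uniform in the parameters.

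### 2. The unstable phase

If $S^*>1$, continuity gives $S(z)>1$ for some $z$ with $\mathrm{Re}\,z>\kappa$. By Lemma 4 and (ii), all fixed points are unstable with probability $1-e^{-cN}$.

By Sard's theorem they are almost surely non-degenerate. They lie in a bounded set, so there are finitely many. Trajectories of (2) stay bounded, so a convergent trajectory tends to one of them. It must then enter the local centre-stable manifold of that point, which has positive codimension. The flow preserves null sets, and part (b) follows.

### 3. The stable phase

Let $S^*<1$. By Lemma 5 and (ii), with probability $1-e^{-cN}$ every weakly stable fixed point satisfies (D7). This gives the spectral gap, and (i) gives the limiting distribution. It remains to show that there is exactly one such point.

Realise the game as the endpoint $r=1$ of the family

$$A_r=\sqrt\gamma\,W+\sqrt{r\epsilon}\ \mathrm{off}\,G,\qquad h_r=\frac{\Delta_r}\Delta\,h,\qquad\Delta_r^2=\Delta^2+(1-r)\epsilon q .$$

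The payoff variance is now $\sigma_r^2=\gamma+r\epsilon\le1$. The covariance of $A_{ij}$ and $A_{ji}$ does not depend on $r$, and $\Delta_r^2+\sigma_r^2q=\tau^2$.

Dividing (2) by $\sigma_r$ gives a game in our ensemble with parameters $(\kappa/\sigma_r,\ \gamma/\sigma_r^2,\ \Delta_r/\sigma_r)$. It has the same law $\mu_*$, and its response at $z/\sigma_r$ is $\sigma_rU(z)$. Its stability parameter is therefore $\sigma_r^2S^*<1$.

Choose $r_0>0$ so small that the symmetric part of $A_{r_0}$ has norm less than $\kappa$ with probability $1-e^{-cN}$. A fixed point exists by Brouwer's theorem. Two distinct fixed points would give the contradiction

$$\kappa|m-m'|^2\le\kappa(y-y')\cdot(m-m')=(m-m')\cdot A_{r_0}(m-m')<\kappa|m-m'|^2 .$$

The unique fixed point is stable, because $zD^{-1}-A_{r_0}$ has positive Hermitian part for $\mathrm{Re}\,z\ge\kappa$.

Cover $[r_0,1]$ by a grid of mesh at most $N^{-2}$. By local uniformity and a union bound, with probability $1-e^{-cN}$ all weakly stable fixed points at all grid values satisfy (D7) with one constant. We may also assume that $\|W\|$, $\|G\|$ and $|h|/\sqrt N$ are bounded.

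Between neighbouring grid values, the vector field changes by $O(N^{-3/2})$ in Euclidean norm and its Jacobian by $O(N^{-2})$. The Jacobian is Lipschitz in $y$, uniformly in $N$. By (D7) and the contraction mapping theorem, each weakly stable fixed point continues to a fixed point at the neighbouring grid value. The continuation lies at distance $O(N^{-3/2})$ and is unique in a ball of fixed radius. Its Jacobian has changed by $o(1)$, so by (D7) it is stable.

The same construction works in both directions along the grid, and local uniqueness makes the two maps inverse to each other. The number of weakly stable fixed points is thus constant along the grid. It equals one at $r_0$, and hence at $r=1$. This proves (a). $\square$
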